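\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\mathbf{n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hn}{\mathcal{H}^{N-1}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Gb}{\overline{\Gamma}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Neumann Eigenvalues via a Divergence Identity]
{Asymptotic Bounds for Allen-Cahn and Ohta-Kawasaki Neumann Eigenvalues via a Divergence Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le and Sternberg that the rescaled Neumann eigenvalues of the linearized Allen-Cahn operator are asymptotically bounded above by the Robin eigenvalues of the Jacobi operator of the limiting interface. One pointwise identity, an instance of the chain rule, is applied twice. Applied to the Allen-Cahn solution, it turns the second variation into the integral of a quadratic form in the gradient. Applied to the distance from the interface, it turns the same quadratic form into the Jacobi form with its boundary term. This replaces the calculus of inner variations and the second variation formula for area. The argument also gives the full theorem of Le and Sternberg on the Ohta-Kawasaki energy, without singular integrals.
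\end{abstract}

\maketitle

\section{Introduction and Statements of the Main Results}

Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain. As $\e\to0$, critical points $u_\e$ of the Allen-Cahn energy
\[
E_\e(u)=\int_\Omega\Big(\frac{\e|\nabla u|^2}{2}+\frac{F(u)}{\e}\Big),\qquad F(u)=\frac{(1-u^2)^2}{2},
\]
develop transition layers along minimal hypersurfaces $\Gamma$. It is natural to compare the spectrum of the second variation of $E_\e$ at $u_\e$ with that of area at $\Gamma$.

For interior perturbations there are two established methods. Tonegawa \cite{To} showed that stability survives in the limit, using test functions $\xi|\nabla u_\e|$ as in Sternberg and Zumbrun \cite{SZ1} together with generalized second fundamental forms of varifolds. Hiesmayr \cite{Hi} extended this to higher eigenvalues. Le \cite{Le1,Le2} instead computed second inner variations and their limits, and Gaspar \cite{Ga} carried that method to closed manifolds and higher multiplicity.

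For the Neumann problem the limit contains a boundary term, which produces a Robin condition. Kowalczyk \cite{K} analyzed this for particular planar solutions. The general upper bound is due to Le and Sternberg \cite{LS}, who used inner variations along fields tangent to $\p\Omega$. More recently, Li, Parise and Sarnataro \cite{LPS} obtained a stability-type inequality up to the boundary for general limit varifolds, with the boundary term estimated by a geometric constant. Our purpose is to give a simpler proof of the two main theorems of \cite{LS}.

We work under the following hypothesis on a sequence $\{u_\e\}\subset C^3(\Ob)$.
\begin{itemize}
\item[(H)] $u_\e\to u_0\in BV(\Omega,\{1,-1\})$ in $L^1(\Omega)$, and the interface $\Gamma=\p\{u_0=1\}\cap\Omega$ has $C^2$ closure.
\end{itemize}
As in \cite{LS}, the last condition is understood to mean that $\Gb$ is a compact $C^2$ hypersurface separating the two phases, with possibly empty boundary $\p\Gamma=\Gb\cap\p\Omega$. Let $\n$ be its unit normal pointing out of $\{u_0=1\}$, and let $\nu$ be the outer unit normal of $\Omega$. The second fundamental forms $A_\Gamma$ and $A_{\p\Omega}$ are the tangential derivatives of $\n$ and $\nu$, and $(N-1)H=\tr A_\Gamma$. Set $\sigma=\frac43$ and
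\[
Q_\e(\varphi)=\int_\Omega\Big(\e|\nabla\varphi|^2+\frac{F''(u_\e)}{\e}\varphi^2\Big),\qquad
Q(\xi)=\int_\Gamma\big(|\nabla_\Gamma\xi|^2-|A_\Gamma|^2\xi^2\big)-\int_{\p\Gamma}A_{\p\Omega}(\n,\n)\xi^2 .
\]
The form $Q_\e$ on $H^1(\Omega)$ defines the Neumann problem for $-\e\Delta+2\e^{-1}(3u_\e^2-1)$. The form $Q$ on $H^1(\Gamma)$ defines the Robin problem
\begin{equation}\label{robin}
(-\Delta_\Gamma-|A_\Gamma|^2)\xi=\lambda\xi\ \text{ in }\Gamma,\qquad
\p_{\rm in}\xi+A_{\p\Omega}(\n,\n)\xi=0\ \text{ on }\p\Gamma,
\end{equation}
where $\p_{\rm in}$ is the inward conormal derivative. These are the quadratic forms used in \cite{LS}. Eigenvalues are listed in increasing order with multiplicity.

\begin{thm}[Allen-Cahn eigenvalues; {\cite[Theorem 1.1]{LS}}]\label{AC}
Let $u_\e$ be critical points of $E_\e$ satisfying {\rm(H)} and $E_\e(u_\e)\to\sigma\Hn(\Gamma)$. Let $\lambda_{\e,k}$ be the $k^{th}$ Neumann eigenvalue of $-\e\Delta+2\e^{-1}(3u_\e^2-1)$ in $\Omega$, and let $\lambda_k$ be the $k^{th}$ eigenvalue of \eqref{robin}. Then
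\[
\limsup_{\e\to0}\frac{\lambda_{\e,k}}{\e}\le\lambda_k\qquad\text{for every }k\ge1 .
\]
\end{thm}

The second theorem concerns the Ohta-Kawasaki energy. Let $G$ be the Neumann Green's function of $\Omega$, normalized to have mean zero, and write $(-\Delta)^{-1}u=\int_\Omega G(\cdot,y)u(y)\,dy$. For $\gamma\ge0$ put
\[
B(u)=\int_\Omega u\,(-\Delta)^{-1}u,\qquad \mathcal E_{\e,\gamma}=E_\e+\sigma\gamma B,\qquad v_0=(-\Delta)^{-1}u_0 .
\]
The second variation of $\mathcal E_{\e,\gamma}$ at $u_\e$ and its sharp interface counterpart (see \cite{CS}) are
\begin{align*}
Q_{\e,\gamma}(\varphi)&=Q_\e(\varphi)+2\sigma\gamma B(\varphi),\\
\delta^2\mathcal E_\gamma(\Gamma,\xi)&=Q(\xi)+8\gamma\int_\Gamma\int_\Gamma G(x,y)\xi(x)\xi(y)+4\gamma\int_\Gamma(\nabla v_0\cdot\n)\xi^2 .
\end{align*}
A critical point under a mass constraint is called stable if $Q_{\e,\gamma}\ge0$ on functions of mean zero. The second inner variation, which we need only because it occurs in part (ii) below, is
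\[
\delta^2\mathcal E_{\e,\gamma}(u,\eta,\zeta)=\frac{d^2}{dt^2}\Big|_{t=0}\mathcal E_{\e,\gamma}\Big(u\circ\big(I+t\eta+\tfrac{t^2}2\zeta\big)^{-1}\Big),
\]
where the data are extended to a neighborhood of $\Ob$.

\begin{thm}[Ohta-Kawasaki stability and eigenvalues; {\cite[Theorem 1.2]{LS}}]\label{OK}
Let $\gamma\ge0$ and $m\in(-1,1)$. Let $u_\e$ be critical points of $\mathcal E_{\e,\gamma}$ under the constraint $|\Omega|^{-1}\int_\Omega u=m$. Assume {\rm(H)}, with convergence in $L^2(\Omega)$, and $\mathcal E_{\e,\gamma}(u_\e)\to\sigma\big(\Hn(\Gamma)+\gamma B(u_0)\big)$. Then:
\begin{itemize}
\item[(i)] $(N-1)H+4\gamma v_0$ is constant on $\Gamma$, and $\Gb$ is orthogonal to $\p\Omega$ along $\p\Gamma$.
\item[(ii)] Let $\eta\in C^3(\Ob;\R^N)$ be tangent to $\p\Omega$, with $\eta=\xi\n$ and $\n\cdot(D\eta)\n=0$ on $\Gamma$. Then, for $W=(\eta\cdot\nabla)\eta-(\dv\eta)\eta$,
\[
\lim_{\e\to0}\delta^2\mathcal E_{\e,\gamma}(u_\e,\eta,W)=\sigma\,\delta^2\mathcal E_\gamma(\Gamma,\xi).
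\]
\item[(iii)] If the $u_\e$ are stable, then $\delta^2\mathcal E_\gamma(\Gamma,\xi)\ge0$ for all $\xi\in C^1(\Gb)$ with $\int_\Gamma\xi=0$.
\item[(iv)] Let $\lambda_{\e,\gamma,k}$ be the $k^{th}$ Neumann eigenvalue of $-\e\Delta+2\e^{-1}(3u_\e^2-1)+\frac83\gamma(-\Delta)^{-1}$. Let $\lambda_{\gamma,k}$ be the $k^{th}$ eigenvalue of
\[
\xi\mapsto\big(-\Delta_\Gamma-|A_\Gamma|^2+4\gamma\nabla v_0\cdot\n\big)\xi+8\gamma\int_\Gamma G(\cdot,y)\xi(y)
\]
under the boundary condition in \eqref{robin}. Then $\limsup_{\e\to0}\lambda_{\e,\gamma,k}/\e\le\lambda_{\gamma,k}$.
\item[(v)] The same bound holds if both eigenvalue problems carry zero Dirichlet conditions.
\end{itemize}
\end{thm}

The statements in \cite{LS} also assume that $\Gamma$ is connected in the eigenvalue bounds, and that $\int_\Gamma\xi=0$ in (ii). We will not need either assumption.

The proof in \cite{LS} derives two formulas for inner variations and passes to the limit by Reshetnyak's theorem and lemmas from \cite{Le2}. An algebraic identity from \cite{Le1} then matches the limit with the general second variation formula for area, and a formula from \cite{SZ2} converts the latter into $Q$. The nonlocal term needs its own inner variation formulas and Calder\'on-Zygmund estimates.

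We keep the test functions $V\cdot\nabla u_\e$, with $V$ tangent to $\p\Omega$, and the min-max scheme of \cite{Le2,LS}. The computation in between is replaced by
\[
Q_\e(V\cdot\nabla u_\e)\;=\;\e\int_\Omega q_V(x,\nabla u_\e)\;\longrightarrow\;\sigma\int_\Gamma q_V(x,\n)\;=\;\sigma Q(V\cdot\n),
\]
where $q_V(x,\cdot)$ is an explicit quadratic form and the last step holds for suitable $V$. Both equalities come from the same identity, proved in Section \ref{sec:id}. The limit is obtained in Section \ref{sec:lim} by completing a square. Theorem \ref{AC} is proved in Section \ref{sec:AC} and Theorem \ref{OK} in Section \ref{sec:OK}. No result of \cite{LS} or of its predecessors is assumed.

Several ingredients have antecedents. The identity is a second order relative of the Rellich-Pohozaev identity, and a divergence structure in second inner variations was also used by Kamburov \cite{Kam}. Differentiating the Neumann condition to bring in $A_{\p\Omega}$ goes back to Casten and Holland \cite{CH} and Matano \cite{Ma}. The conclusion of Lemma \ref{conv} is known \cite{LM,Le2,LS}, and our proof of it is a version of the tilt-excess and relative entropy arguments of \cite{LaS,FLS}. The field $W$ and the mass correction used for (iii) are from \cite{Le2}.

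\subsection*{Notation}
Integrals over $\Omega$, $\Gamma$ and $\p\Gamma$ are taken with respect to $dx$, $\Hn$ and $\mathcal H^{N-2}$. We regard $A_\Gamma$ as a symmetric $N\times N$ matrix with $A_\Gamma\n=0$, and we write $(DV)_{ij}=\p_jV^i$ and $\dv_\Gamma V=\dv V-\n\cdot(DV)\n$. For $j=1,2$ let
\[
\T^j=\{V\in C^j(\Ob;\R^N):V\cdot\nu=0\text{ on }\p\Omega\}.
\]
Differentiating $V\cdot\nu=0$ along $\p\Omega$ gives
\begin{equation}\label{tan}
\nu\cdot(DV)\tau=-A_{\p\Omega}(V,\tau)\qquad\text{for }V\in\T^1\text{ and }\tau\text{ tangent to }\p\Omega .
\end{equation}
We say that $\Gamma$ is \emph{orthogonal to $\p\Omega$} if its outward unit conormal equals $\nu$ on $\p\Gamma$. In that case $\n$ is tangent to $\p\Omega$ along $\p\Gamma$. We assume $\Gamma\ne\emptyset$. This is automatic in Theorem \ref{OK}, and otherwise Theorem \ref{AC} is vacuous.

\section{The Relationship Between the Bulk and Surface Quadratic Forms}\label{sec:id}

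This section contains the identity and its two applications. The parameter $\e$ and the potential $F$ play no role here.

\subsection{The identity}
Fix $V\in\T^2$ and write $M=DV$. For $x\in\Ob$ and $p\in\R^N$ define
\[
R(x,p)=(V\cdot p)\,Mp-(p\cdot Mp)\,V,\qquad q_V(x,p)=|M^Tp|^2+\dv_xR(x,p),
\]
where $\dv_x$ is taken with $p$ fixed. Then $q_V$ is a quadratic form in $p$ with coefficients continuous on $\Ob$, and
\begin{equation}\label{perp}
p\cdot R(x,p)=0 .
\end{equation}

\begin{lemma}[Divergence identity]\label{id}
Let $w$ be $C^2$ on an open subset of $\Omega$, and put $p=\nabla w$, $K=D^2w$ and $\varphi=V\cdot\nabla w$. Then $\nabla\varphi=M^Tp+KV$, and
\begin{equation}\label{main}
q_V(x,\nabla w)=\dv\big[R(x,\nabla w)\big]+M^Tp\cdot\nabla\varphi-\varphi\tr(MK).
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\nabla\varphi$ is the product rule. By the chain rule and the symmetry of $K$,
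\begin{align*}
\dv\big[R(x,\nabla w)\big]-(\dv_xR)(x,\nabla w)
&=KV\cdot Mp+\varphi\tr(MK)-KV\cdot(M+M^T)p\\
&=\varphi\tr(MK)-KV\cdot M^Tp .
\end{align*}
Substituting this into the definition of $q_V$ gives \eqref{main}.
\end{proof}

\subsection{Integration over the domain and over the interface}
We first take for $w$ a function satisfying the Neumann condition.

\begin{cor}[The bulk form]\label{bulk}
If $u\in C^3(\Ob)$, $\p_\nu u=0$ on $\p\Omega$, and $\varphi=V\cdot\nabla u$, then
\[
\int_\Omega\big(|\nabla\varphi|^2+\varphi\,V\cdot\nabla\Delta u\big)=\int_\Omega q_V(x,\nabla u).
\]
\end{cor}

\begin{proof}
With $K=D^2u$ we have $\dv(\varphi KV)=KV\cdot\nabla\varphi+\varphi V\cdot\nabla\Delta u+\varphi\tr(MK)$. Adding this to \eqref{main} gives
\[
|\nabla\varphi|^2+\varphi\,V\cdot\nabla\Delta u=q_V(x,\nabla u)+\dv\big[\varphi KV-R(x,\nabla u)\big].
\]
Both $V$ and $\nabla u$ belong to $\T^1$. So, by \eqref{tan}, the normal component of the bracket on $\p\Omega$ is
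\[
\varphi\,(\nu\cdot KV-\nu\cdot M\nabla u)=\varphi\,\big(-A_{\p\Omega}(\nabla u,V)+A_{\p\Omega}(V,\nabla u)\big)=0 .\qedhere
\]
\end{proof}

Next we take for $w$ the distance from $\Gamma$. For $V\in\T^1$, with $M=DV$ and $\xi=V\cdot\n$, define
\[
J(V)=\int_\Gamma\Big(M^T\n\cdot(M^T\n+A_\Gamma V)-\xi\tr(MA_\Gamma)\Big)-\int_{\p\Gamma}\xi\,A_{\p\Omega}(V,\n).
\]
If $\Gamma$ is orthogonal to $\p\Omega$, this is a well-defined quadratic form on $\T^1$, continuous in the $C^1$ norm. We call $V\in\T^1$ \emph{adapted to} $\xi$ if $V=\xi\n$ and $\n\cdot M\n=0$ on $\Gamma$.

\begin{cor}[The surface form]\label{surf}
Let $\Gamma$ be orthogonal to $\p\Omega$. Then $\int_\Gamma q_V(x,\n)=J(V)$ for every $V\in\T^2$. Moreover, $J(V)=Q(\xi)$ if $V\in\T^1$ is adapted to $\xi$.
\end{cor}

\begin{proof}
Near each point of $\Gamma$ the signed distance $d$ is $C^2$, its gradient is constant along normal lines, and $\nabla d=\n$ and $D^2d=A_\Gamma$ on $\Gamma$; see \cite[Section 14.6]{GT}. By \eqref{perp}, along a normal line the field $R(x,\nabla d)$ stays orthogonal to that line. Hence its divergence on $\Gamma$ equals its tangential divergence, and \eqref{main} becomes
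\[
q_V(x,\n)=\dv_\Gamma\big[R(x,\n)\big]+M^T\n\cdot(M^T\n+A_\Gamma V)-\xi\tr(MA_\Gamma).
\]
The field $R(x,\n)$ is $C^1$ on $\Gb$ and tangent to $\Gamma$. On $\p\Gamma$, \eqref{tan} gives $\nu\cdot R(x,\n)=\xi\,\nu\cdot M\n=-\xi A_{\p\Omega}(V,\n)$. The divergence theorem on $\Gamma$ now proves the first assertion.

If $V$ is adapted to $\xi$, then $M\tau=(\p_\tau\xi)\n+\xi A_\Gamma\tau$ for $\tau$ tangent to $\Gamma$, and $\n\cdot M\n=0$. Thus $M^T\n=\nabla_\Gamma\xi$ and $\tr(MA_\Gamma)=\xi|A_\Gamma|^2$. Since also $A_\Gamma V=0$, we obtain $J(V)=Q(\xi)$.
\end{proof}

\begin{rem}
If $V=\xi\n$ on $\Gamma$ but $\n\cdot M\n\neq0$, the same computation gives $J(V)=Q(\xi)+\int_\Gamma(\n\cdot M\n)^2$. The extra term is the discrepancy found in \cite{Le1}.
\end{rem}

\section{Passage to the Limit for the Allen-Cahn Functional}\label{sec:lim}

In this section we assume (H) and $E_\e(u_\e)\to\sigma\Hn(\Gamma)$, but not that $u_\e$ is a critical point. Let $e_\e=\frac\e2|\nabla u_\e|^2+\frac1\e F(u_\e)$.

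\begin{lemma}[Limits of quadratic expressions]\label{conv}
For every $\phi\in C(\Ob)$,
\[
\e\int_\Omega\phi\,\nabla u_\e\otimes\nabla u_\e\to\sigma\int_\Gamma\phi\,\n\otimes\n
\qquad\text{and}\qquad
\int_\Omega\phi\,e_\e\to\sigma\int_\Gamma\phi .
\]
\end{lemma}

\begin{proof}
Put $a=\sqrt\e\,\nabla u_\e$ and $b=(1-u_\e^2)/\sqrt\e$, so that $2e_\e=|a|^2+b^2$. The $u_\e$ are bounded in $L^4$ and converge in $L^1$, hence in $L^3$. Therefore, as distributions,
\[
ba=\nabla\big(u_\e-\tfrac13u_\e^3\big)\to\tfrac23\nabla u_0=-\sigma\,\n\,\Hn\lfloor\Gamma .
\]
Since $ba$ is bounded in $L^1$, the convergence also holds against fields in $C_c(\Omega;\R^N)$.

Given $\delta\in(0,1)$, choose $X\in C_c(\Omega;\R^N)$ with $|X|\le1$ and $\int_\Gamma|X-\n|<\delta$. Both $|a+bX|^2$ and $(b+a\cdot X)^2$ are at most $2e_\e+2ba\cdot X$, whose integral tends to $2\sigma\int_\Gamma(1-X\cdot\n)\le2\sigma\delta$. Now multiply the identities
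\[
a\otimes a=-ba\otimes X+a\otimes(a+bX),\qquad b^2=-ba\cdot X+b\,(b+a\cdot X)
\]
by $\phi$ and integrate. The first terms on the right converge to $\sigma\int_\Gamma\phi\,\n\otimes X$ and $\sigma\int_\Gamma\phi\,\n\cdot X$. By the Cauchy-Schwarz inequality, the second terms are at most $C\sqrt\delta$ in size for small $\e$, with $C$ independent of $\delta$. Letting $\delta\to0$, we get $\int_\Omega\phi\,a\otimes a\to\sigma\int_\Gamma\phi\,\n\otimes\n$ and $\int_\Omega\phi\,b^2\to\sigma\int_\Gamma\phi$. Both assertions follow.
\end{proof}

\begin{thm}[Limits of the first and second variations]\label{lim}
Assume in addition that $\p_\nu u_\e=0$ on $\p\Omega$, and let $f_\e=-\e\Delta u_\e+F'(u_\e)/\e$. For $V\in\T^2$ put $\varphi_\e=V\cdot\nabla u_\e$ and $\xi=V\cdot\n$. Then
\begin{gather}
\e\int_\Omega\varphi_\e^2\to\sigma\int_\Gamma\xi^2,\label{L0}\\
\int_\Omega f_\e\varphi_\e\to-\sigma\int_\Gamma\dv_\Gamma V,\label{L1}
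\end{gather}
and, if $\Gamma$ is orthogonal to $\p\Omega$,
\begin{equation}\label{L2}
Q_\e(\varphi_\e)-\int_\Omega\varphi_\e\,V\cdot\nabla f_\e\to\sigma J(V).
\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{conv} gives \eqref{L0} directly. It also gives \eqref{L1}, because integration by parts yields
\[
\int_\Omega f_\e\varphi_\e=\int_\Omega\big(\e\nabla u_\e\cdot M\nabla u_\e+V\cdot\nabla e_\e\big)
=\int_\Omega\big(\e\nabla u_\e\cdot M\nabla u_\e-e_\e\dv V\big).
\]
Finally, $V\cdot\nabla f_\e=-\e V\cdot\nabla\Delta u_\e+F''(u_\e)\varphi_\e/\e$. So by Corollary \ref{bulk} the left side of \eqref{L2} equals $\e\int_\Omega q_V(x,\nabla u_\e)$. By Lemma \ref{conv} and Corollary \ref{surf}, this tends to $\sigma\int_\Gamma q_V(x,\n)=\sigma J(V)$.
\end{proof}

\section{Application to the Allen-Cahn Eigenvalues}\label{sec:AC}

To use Theorem \ref{lim} we need orthogonality and a supply of adapted fields. Both are standard, and we include the proofs. Since $\n$ is only known to be $C^1$, we construct the fields in $\T^1$ and then approximate.

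\subsection{Orthogonality and adapted fields}

\begin{lemma}[Orthogonality]\label{orth}
Suppose that $g\in C(\Gb)$ and $\int_\Gamma\dv_\Gamma V=\int_\Gamma g\,V\cdot\n$ for all $V\in\T^2$. Then $(N-1)H=g$, and $\Gamma$ is orthogonal to $\p\Omega$.
\end{lemma}

\begin{proof}
Let $\n^*$ be the outward unit conormal of $\Gamma$. By the divergence theorem on $\Gamma$,
\[
\int_\Gamma\big((N-1)H-g\big)V\cdot\n+\int_{\p\Gamma}V\cdot\n^*=0 .
\]
Fields with compact support in $\Omega$ give $(N-1)H=g$. The remaining fields then show that $\n^*$ has no component tangent to $\p\Omega$. Since $\Gamma\subset\Omega$, it follows that $\n^*=\nu$.
\end{proof}

\begin{lemma}[Adapted fields]\label{ext}
If $\Gamma$ is orthogonal to $\p\Omega$, then every $\xi\in C^1(\Gb)$ has an adapted field $V\in\T^1$. Moreover, $\T^2$ is dense in $\T^1$ in the $C^1$ norm.
\end{lemma}

\begin{proof}
Near a point of $\p\Gamma$, choose $C^2$ coordinates $y$ in which $\Ob=\{y_N\ge0\}$ and $\Gb=\{y_1=0,\ y_N\ge0\}$. Extend $\xi$ and the $y$-components of $\n$ to $C^1$ functions on $\{y_1=0\}$. Extend the latter independently of $y_1$, and normalize the resulting field to unit length. This gives a $C^1$ unit field $Y$, equal to $\n$ on $\Gb$, whose $N^{th}$ component vanishes on $\{y_N=0\}$. Let $h$ be the $C^1$ function that equals $\xi$ on $\{y_1=0\}$ and is constant along the integral curves of $Y$. Then $hY$ is tangent to $\p\Omega$, and on $\Gamma$ it satisfies
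\[
hY=\xi\n,\qquad \n\cdot D(hY)\n=Y\cdot\nabla h+\tfrac12h\,Y\cdot\nabla|Y|^2=0 .
\]
Near a point of $\Gamma$ the same construction applies, with no condition involving $y_N$. Patch the local fields by a partition of unity with sum $1$ near $\Gb$. They all agree on $\Gamma$, so the derivatives of the partition cancel there and the sum is adapted to $\xi$.

For the density, localize and flatten $\p\Omega$ by smooth coordinates. Extend the $N^{th}$ component of the field oddly in $y_N$; the extension is $C^1$ because this component vanishes on $\{y_N=0\}$. Extend the other components in any $C^1$ way, and mollify with a radial kernel.
\end{proof}

\subsection{The eigenvalue bound}

\begin{proof}[Proof of Theorem \ref{AC}]
Criticality means that $f_\e=0$ and $\p_\nu u_\e=0$. By \eqref{L1} and Lemma \ref{orth} with $g=0$, $\Gamma$ is orthogonal to $\p\Omega$.

Fix $\Lambda>\lambda_k$. By the min-max principle and the density of $C^1(\Gb)$ in $H^1(\Gamma)$, there are $\xi_1,\dots,\xi_k\in C^1(\Gb)$ such that $Q(\xi)<\Lambda\int_\Gamma\xi^2$ for $\xi=\sum c_i\xi_i$ and all $c\in\R^k\setminus\{0\}$. Let $V_i\in\T^1$ be adapted to $\xi_i$, and write $V_c=\sum c_iV_i$. By Corollary \ref{surf}, the quadratic form
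\[
P(c)=J(V_c)-\Lambda\int_\Gamma(V_c\cdot\n)^2
\]
is negative definite on $\R^k$. This property is stable under $C^1$-small changes of the $V_i$, so by Lemma \ref{ext} we may replace the $V_i$ by fields in $\T^2$. By \eqref{L0} and \eqref{L2}, the quadratic forms
\[
P_\e(c)=Q_\e(V_c\cdot\nabla u_\e)-\Lambda\e\int_\Omega(V_c\cdot\nabla u_\e)^2
\]
converge to $\sigma P$ on $\R^k$. Hence $P_\e$ is negative definite for small $\e$. In particular, the functions $V_c\cdot\nabla u_\e$ form a $k$-dimensional subspace of $H^1(\Omega)$, on which the Rayleigh quotient of $Q_\e$ is less than $\Lambda\e$. The min-max principle gives $\lambda_{\e,k}<\Lambda\e$, and we let $\Lambda\downarrow\lambda_k$.
\end{proof}

\section{The Nonlocal Energy and Application to Ohta-Kawasaki}\label{sec:OK}

The nonlocal terms pass to the limit because the test functions converge strongly in the dual of $H^1(\Omega)$. We use the following standard facts about the Neumann problem. The operator $(-\Delta)^{-1}$ is bounded from $H^1(\Omega)^*$ to $H^1(\Omega)$ and from $L^2(\Omega)$ to $H^2(\Omega)$, and it maps bounded functions into $C^1(\Ob)$. For $\xi\in C(\Gb)$, the measure $\xi\,\Hn\lfloor\Gamma$ belongs to $H^1(\Omega)^*$ by the trace theorem, and its image is the single layer potential $\int_\Gamma G(\cdot,y)\xi(y)$.

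\begin{lemma}[Limits of the nonlocal terms]\label{nonloc}
Assume {\rm(H)}, with convergence in $L^2(\Omega)$, and let $v_\e=(-\Delta)^{-1}u_\e$. For $V\in\T^2$ put $\varphi_\e=V\cdot\nabla u_\e$ and $\xi=V\cdot\n$. Then
\begin{equation}\label{dual}
\int_\Omega\varphi_\e\psi_\e\to-2\int_\Gamma\xi\psi\qquad\text{whenever }\psi_\e\to\psi\text{ in }H^1(\Omega).
\end{equation}
In particular,
\begin{equation}\label{NL}
\int_\Omega\varphi_\e\,V\cdot\nabla v_\e\to-2\int_\Gamma\xi\,V\cdot\nabla v_0,\qquad
B(\varphi_\e)\to4\int_\Gamma\int_\Gamma G(x,y)\xi(x)\xi(y).
\end{equation}
\end{lemma}

\begin{proof}
Since $V$ is tangent to $\p\Omega$, for every $\psi\in H^1(\Omega)$ we have
\[
\Big|\int_\Omega\varphi_\e\psi+2\int_\Gamma\xi\psi\Big|=\Big|\int_\Omega(u_\e-u_0)\dv(\psi V)\Big|\le C\|u_\e-u_0\|_{L^2}\|\psi\|_{H^1}.
\]
Thus $\varphi_\e\to-2\xi\,\Hn\lfloor\Gamma$ in $H^1(\Omega)^*$, which gives \eqref{dual}. For \eqref{NL}, take $\psi_\e=V\cdot\nabla v_\e$ and $\psi_\e=(-\Delta)^{-1}\varphi_\e$. Both converge in $H^1(\Omega)$ by the mapping properties above.
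\end{proof}

\begin{proof}[Proof of Theorem \ref{OK}]
Since $B(u_\e)\to B(u_0)$, we have $E_\e(u_\e)\to\sigma\Hn(\Gamma)$. Criticality means that there are constants $\mu_\e$ with $d\mathcal E_{\e,\gamma}(u_\e)\psi=\mu_\e\int_\Omega\psi$ for all $\psi\in C^1(\Ob)$. Equivalently,
\begin{equation}\label{EL}
f_\e=\mu_\e-2\sigma\gamma v_\e\ \text{ in }\Omega,\qquad\p_\nu u_\e=0\ \text{ on }\p\Omega .
\end{equation}
So Theorem \ref{lim} applies. Fix $U\in\T^2$ with $\int_\Gamma U\cdot\n=1$. By \eqref{dual}, $\int_\Omega U\cdot\nabla u_\e\to-2$.

(i) Multiply \eqref{EL} by $U\cdot\nabla u_\e$ and integrate. By \eqref{L1} and \eqref{dual}, $\mu_\e$ has a finite limit, which we write as $\sigma\lambda/2$. Doing the same with a general $V\in\T^2$ gives
\[
\int_\Gamma\dv_\Gamma V=\int_\Gamma(\lambda-4\gamma v_0)\,V\cdot\n .
\]
Lemma \ref{orth} now proves (i).

The remaining parts rest on one limit. By \eqref{EL}, $\nabla f_\e=-2\sigma\gamma\nabla v_\e$. So \eqref{L2} and \eqref{NL} give
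\begin{equation}\label{L3}
Q_{\e,\gamma}(V\cdot\nabla u_\e)\to\sigma J_\gamma(V)\qquad\text{for all }V\in\T^2,
\end{equation}
where, with $\xi=V\cdot\n$,
\[
J_\gamma(V)=J(V)+4\gamma\int_\Gamma\xi\,V\cdot\nabla v_0+8\gamma\int_\Gamma\int_\Gamma G(x,y)\xi(x)\xi(y).
\]
The form $J_\gamma$ is continuous on $\T^1$. By Corollary \ref{surf}, it equals $\delta^2\mathcal E_\gamma(\Gamma,\xi)$ when $V$ is adapted to $\xi$.

(ii) Let $\Phi_t=I+t\eta+\frac{t^2}2W$, $w_t=u_\e\circ\Phi_t^{-1}$ and $\varphi=\eta\cdot\nabla u_\e$. The curve $t\mapsto w_t\in C^1(\Ob)$ is twice differentiable at $0$, because $u_\e$ and $\eta$ are $C^3$ and the $C^2$ field $W$ carries the factor $t^2$. Differentiating $w_t\circ\Phi_t=u_\e$ at $t=0$ gives $\dot w=-\varphi$ and
\[
\ddot w=2\eta\cdot\nabla\varphi-\eta\cdot(D^2u_\e)\eta-W\cdot\nabla u_\e=\dv(\varphi\eta).
\]
Since $\eta$ is tangent to $\p\Omega$, $\int_\Omega\ddot w=0$. Hence
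\[
\delta^2\mathcal E_{\e,\gamma}(u_\e,\eta,W)=Q_{\e,\gamma}(\dot w)+\mu_\e\int_\Omega\ddot w=Q_{\e,\gamma}(\eta\cdot\nabla u_\e),
\]
and (ii) is \eqref{L3} with $V=\eta$.

(iii) For $V\in\T^2$ and small $\e$, choose $s_\e\in\R$ so that $(V-s_\e U)\cdot\nabla u_\e$ has mean zero. By \eqref{dual}, $s_\e\to s(V):=\int_\Gamma V\cdot\n$. The quadratic forms in \eqref{L3} converge locally uniformly on the span of $V$ and $U$, so stability gives $J_\gamma(V-s(V)U)\ge0$. By density this holds for all $V\in\T^1$. Take $V$ adapted to $\xi$, and note that $s(V)=\int_\Gamma\xi=0$.

(iv) The two eigenvalue problems are those of the forms $Q_{\e,\gamma}$ on $H^1(\Omega)$ and $\delta^2\mathcal E_\gamma(\Gamma,\cdot)$ on $H^1(\Gamma)$. The min-max argument in the proof of Theorem \ref{AC} applies word for word, with $J_\gamma$ in place of $J$ and \eqref{L3} in place of \eqref{L2}.

(v) The form domains are now $H^1_0(\Omega)$ and $H_0^1(\Gamma)$, so in the same argument we can take $\xi_i\in C^1_c(\Gamma)$. Multiply the adapted fields and their approximations by a fixed $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the supports of the $\xi_i$. The adapted fields remain adapted, and the test functions $V_c\cdot\nabla u_\e$ now lie in $H^1_0(\Omega)$.
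\end{proof}

\end{document}
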